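\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Extinction of the Contact Process: The Mean Field Action\\ on Graphs of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exponential order of the extinction time of the contact process on an arbitrary connected graph with large and comparable degrees, when every vertex transmits faster than it recovers. Up to a small error per vertex, the logarithm of the mean extinction time is the least mean field action of a path to extinction, as predicted in the physics literature. The error bound is uniform in the number of vertices, so the graph may be sparse, and no expansion or symmetry is assumed. As examples, we show that all connected regular graphs of large degree have asymptotically the exponent of the complete graph, and that for networks with finitely many types of vertices the exponent is given by a finite dimensional problem.
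\end{abstract}

\section{Introduction}

The contact process, also called the SIS epidemic, is a basic model for the spread of an infection on a graph; see Liggett \cite{Lig}. On a graph with $n$ vertices it dies out at a finite time $\tau$, which is exponential in $n$ when the infection is strong enough. The problem is then to find the exponent. On the complete graph the number of infected vertices is a birth and death chain, and the exponent is explicit (Andersson and Djehiche \cite{AD}). Much less is known for sparse graphs. Durrett and Schonmann \cite{DS} and Mountford \cite{Mou} prove that $n^{-1}\log\tau$ converges for lattice boxes, and Schapira and Valesin \cite{SV2} prove this for several random graphs, but their arguments do not identify the limit. Exponential survival is known on random regular graphs \cite{LS,MV}. Explicit lower bounds, based on the number of edges leaving each set of vertices, are given in \cite{GMT} and in Cator and Don \cite{CDo}. The bounds for arbitrary connected graphs in \cite{MMVY,SV1} need an infection rate per edge above the critical value of $\mathbb Z$, and their constants are not sharp.

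On the other hand, there is a precise prediction for large degrees. It states that $\log\E\tau$ is the least action of a path from the endemic state to the empty state in a mean field Hamiltonian system. Deroulers and Monasson \cite{DM} obtain this action for regular graphs as the leading term of a formal expansion in the inverse degree, and Hindes and Schwartz \cite{HS} derive it for heterogeneous networks by the WKB method; see also Clancy \cite{Cla}. For a population made of a fixed number of well mixed groups the action comes from classical large deviations theory. A sparse graph admits no such reduction, and to our knowledge the prediction has not been proved there.

In this work we prove the prediction for every connected graph whose degrees are large and comparable, provided that each vertex has total transmission rate bounded away from one from above. Three features of the result should be noted: (1) no relation between the degrees and $n$ is needed, so $n$ may tend to infinity first; (2) the graph may have bottlenecks consisting of single edges; (3) the upper bound holds for all degrees, with a polynomial error factor.

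\subsection{The main result}

Fix $\lambda>1$ and $\alpha\in(0,1]$ with $\alpha\lambda>1$. Let $\mathcal G(d,\alpha)$ be the set of finite connected simple graphs with all degrees in $[\alpha d,d]$. For such a graph $G$ we write $V$ for the vertex set, $n:=|V|$, $A$ for the adjacency matrix, and $P:=A/d$. In the contact process $(\xi_t)$ on $\{0,1\}^V$, an infected vertex recovers at rate $1$ and infects each neighbor at rate $\lambda/d$. We start from $\xi_0=\mathbf 1$, and $\tau$ is the hitting time of $0$.

For $p,v\in\mathbb R$ and $b,x\ge0$ put
\begin{equation}\label{h}
h(p;v,b,x):=-pv+b(1-e^{-p})-x(e^p-1),\qquad \ell(v,b,x):=\sup_{p\in\mathbb R}h(p;v,b,x).
\end{equation}
Thus $\ell$ is the cost of velocity $v$ for a density with birth rate $b$ and death rate $x$. A \emph{path} is an absolutely continuous map $x:[0,T]\to[0,1]^V$, where $T<\infty$ is arbitrary. The \emph{mean field action} is
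\begin{equation}\label{S}
\cS(G):=\inf\Big\{\sum_{j\in V}\int_0^T\ell\big(\dot x_j,\lambda(1-x_j)(Px)_j,x_j\big)\,dt:\ x\text{ is a path from }\mathbf 1\text{ to }0\Big\}.
\end{equation}

\begin{theorem}\label{main}
There is $C=C(\alpha,\lambda)$ such that for every $d$ and every $G\in\mathcal G(d,\alpha)$,
\begin{equation}\label{upper}
\log\E\tau\le\cS(G)+5\log n+C.
\end{equation}
For every $\varepsilon>0$ there is $d_0=d_0(\alpha,\lambda,\varepsilon)$ such that for $d\ge d_0$ and every $G\in\mathcal G(d,\alpha)$,
\begin{equation}\label{lower}
\log\E\tau\ge\cS(G)-\varepsilon n.
\end{equation}
\end{theorem}

We will see that $\cS(G)/n$ lies between two positive constants. By monotonicity, restarting the process from $\mathbf 1$ at multiples of $t$ gives
\begin{equation}\label{restart}
\E\tau\le t/\PP(\tau\le t).
\end{equation}
Together with Markov's inequality and Theorem \ref{main}, this shows that $(\log\tau-\cS(G))/n\to0$ in probability as $d\to\infty$, uniformly over $\mathcal G(d,\alpha)$.

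\begin{remark}
Connectedness cannot be dropped: for a disjoint union of cliques of degree $d$ we have $\log\E\tau=O(d+\log n)$. We make no claim when $\alpha\lambda\le1$, where parts of the graph may be subcritical.
\end{remark}

\subsection{Applications}

The problem \eqref{S} has one unknown function for each vertex. In the two examples below it reduces to a problem that no longer involves the geometry of the graph.

\subsubsection{Regular graphs}

\begin{theorem}\label{regular}
Let $\lambda>1$. Every connected $d$-regular graph has $\cS(G)=n(\log\lambda+\lambda^{-1}-1)$. Hence
\[
\lim_{d\to\infty}\ \sup_G\Big|\frac1n\log\E\tau-\Big(\log\lambda+\frac1\lambda-1\Big)\Big|=0,
\]
where the supremum is over all finite connected $d$-regular graphs.
\end{theorem}

This is the exponent of the complete graph, and it confirms the leading term in \cite{DM}. The theorem covers high dimensional tori of any side length, hypercubes, long range lattices on a torus, and connected random regular graphs of large fixed degree.

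\subsubsection{Networks with finitely many types}

A \emph{type system} $(\mathbf n,q)$ consists of finitely many positive integers $n_a$ and a nonnegative matrix $(q_{ab})$ with row sums at most one, such that $n_aq_{ab}=n_bq_{ba}$. Its action is
\begin{equation}\label{Sq}
\cS(\mathbf n,q):=\inf\sum_a n_a\int_0^T\ell\big(\dot x_a,\lambda(1-x_a)(qx)_a,x_a\big)\,dt,
\end{equation}
where the infimum is over paths from $\mathbf 1$ to $0$ with one coordinate for each type. Problems of this form are the ones studied in \cite{HS,Cla}, where the types are degree classes and the network is replaced by a well mixed population.

\begin{theorem}\label{types}
Let $G\in\mathcal G(d,\alpha)$. Suppose that $V$ is partitioned into sets $V_a$ of sizes $n_a$, and that each vertex of $V_a$ has exactly $dq_{ab}$ neighbors in $V_b$. Then $\cS(G)=\cS(\mathbf n,q)$. In particular, $|\log\E\tau-\cS(\mathbf n,q)|\le\varepsilon n$ once $d$ is large in terms of $\alpha,\lambda,\varepsilon$.
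\end{theorem}

Section \ref{outline} describes the proof of Theorem \ref{main} and the earlier ideas on which it draws. The details are in Section \ref{proof}, and the two applications are proved in Section \ref{apps}.

\section{Proof Outline of Theorem \ref{main}}\label{outline}

The upper bound rests on a correlation inequality of the kind proved by van den Berg, H\"aggstr\"om and Kahn \cite{BHK} and Liggett \cite{Lig2}. It turns the true extinction probabilities into a subsolution of the mean field Hamilton--Jacobi equation. The lower bound is harder, and has five steps.

(1) The infection rates depend on the local fields $P\xi$, and for large $d$ these can be described approximately with $o(n)$ bits. Low complexity of this kind is the basis of the mean field approximation in Chatterjee and Dembo \cite{CD} and Basak and Mukherjee \cite{BM}. As in Austin \cite{Aus}, we will condition on such a description. Doing so directly loses $o(n)$ per unit of time, which is useless over exponentially long times. We therefore describe the fields only where the extinction takes place.

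(2) We pass to a smaller chain in discrete time, and give each point of space-time a phase, $1$ or $0$. The phases follow a deterministic rule, except for sparse corrections that keep the predicted fields close to the true ones. The corrections are chosen by an energy increment argument, in the spirit of Frieze and Kannan \cite{FK}.

(3) Corrections and phase boundaries are grouped into clusters. Extinction forces a cluster $\Gamma_0$ that separates phase $1$ at early times from phase $0$ at late times. We retain $\Gamma_0$ and the outermost clusters behind it, which we call islands. As in Sapozhenko's version \cite{Sap} of the Peierls argument, clusters are counted through sparse subsets. Each element of such a subset takes $O(\log d)$ bits and has a probabilistic cost of order $d$.

(4) The positions of the islands may have large entropy, because a few infected vertices can travel far before they create one. So we reveal $\Gamma_0$ at the start, but each island only shortly before it appears. At that moment it can be located relative to an infected vertex.

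(5) Given a retained cluster, we take the conditional means of the spins and make them into a path. An entropy inequality bounds the action of this path. The action in turn bounds all the error terms, and the path belonging to $\Gamma_0$ is a competitor in \eqref{S}.

\section{Proof of Theorem \ref{main}}\label{proof}

Products and inequalities of vectors are coordinatewise. Put $K:=\lambda+1$ and
\[
\ell_K(v,b,x):=\max_{0\le p\le K}h(p;v,b,x),\qquad
J_\mu(x):=\sum_j\int\ell_K\big(\dot x_j,\mu(1-x_j)(Px)_j,x_j\big)\,dt .
\]
The function $\ell_K$ is nonnegative, homogeneous of degree one, and nondecreasing in $b$. It vanishes when $v\ge b-x$, and it is at most $K(-v)_++b$. Hence a fast straight segment from $x$ to $x'$ costs at most $K\sum_j(x_j-x'_j)_+$, up to an arbitrarily small error.

\subsection{The upper bound part of Theorem \ref{main}}

In this subsection the positive constants $c,C$ depend only on $\alpha$ and $\lambda$.

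\subsubsection{The construction of a subsolution}

\begin{lemma}\label{sub}
Consider a contact process on a finite set in which $i$ infects $j$ at rate $r_{ij}$, where $r_{ii}=0$ and $\sum_jr_{ij}\le\lambda$. For each $T>0$ there is a smooth function $\Phi_t(x)$ of $t\in[0,T]$ and $x$ in the unit cube, invariant under the symmetries of $r$, with the following properties. We have $\Phi_T(0)=0$ and $\Phi_0(\mathbf 1)\ge-\log\PP(\tau\le T+1)$. Each $p_j:=\partial\Phi/\partial x_j$ lies in $[0,K]$ and is nonincreasing in $x$. Finally,
\begin{equation}\label{HJ}
-\partial_t\Phi\le\sum_jh\Big(p_j;0,(1-x_j)\sum_ir_{ij}x_i,x_j\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_t(\eta):=\E_\eta e^{-K|\xi_{T-t}|}$. In a unit of time, a vertex has a recovery and no transmission with probability at least $(1-e^{-1})e^{-\lambda}\ge e^{-K}$, independently of the other vertices. Therefore $g_0(\mathbf 1)\le\PP(\tau\le T+1)$.

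We claim that $g_t$ is decreasing and log-supermodular, that is, $g_t(\eta\vee\eta')g_t(\eta\wedge\eta')\ge g_t(\eta)g_t(\eta')$. By the Trotter formula it suffices to check that these properties of a positive function $g$ are preserved by the recoveries at one vertex $j$, and by the transmissions from $i$ to $j$. The two semigroups map $g$ to
\[
\sum_{z\in\{0,1\}}k(\eta_j,z)\,g(\eta^{j\leftarrow z})\qquad\text{and}\qquad
\sum_{z\in\{0,1\}}k(\eta_i,z)\,g(\eta^{j\leftarrow\eta_j\vee z}),
\]
for stochastic kernels $k$ with $k(0,1)=0$. Both functions are decreasing. Each factor is log-supermodular in $(\eta,z)$; for the pair $(\eta_j,z)$ in the last factor this holds because $g$ is decreasing. Summing out $z$ preserves log-supermodularity by the Ahlswede--Daykin inequality \cite{AhD}. This proves the claim.

Let $f_t:=-\log g_t$ and $D_j(\eta):=f_t(\eta^{j\leftarrow1})-f_t(\eta^{j\leftarrow0})$. By the claim, $D_j$ is nonnegative and decreasing. Since $e^K-1\ge\lambda$, the process $e^{-K|\xi_t|}$ is a submartingale, and so $D_j\le D_j(0)\le K$. The backward equation reads
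\[
-\partial_tf_t=\sum_j\Big[(1-\eta_j)\Big(\sum_ir_{ij}\eta_i\Big)(1-e^{-D_j})-\eta_j(e^{D_j}-1)\Big].
\]
Let $\Phi_t(x)$ be the mean of $f_t(\eta)$ when the $\eta_j$ are independent with means $x_j$. Then $p_j=\E D_j$, which lies in $[0,K]$ and is nonincreasing in $x$. Neither $D_j$ nor $\sum_ir_{ij}\eta_i$ depends on $\eta_j$, and the latter is increasing. Taking means and applying the inequalities of Harris and Jensen gives \eqref{HJ}.
\end{proof}

We apply the lemma with $r=\lambda P$ and differentiate $\Phi_t(x(t))$. For every path $x$ from $\mathbf 1$ to $0$ of duration $T$, this gives
\begin{equation}\label{anypath}
\PP(\tau\le T+1)\ge e^{-J_\lambda(x)}.
\end{equation}

\begin{lemma}\label{blow}
Let $(\mathbf n,q)$ be a type system and $T>0$. There are smooth functions $\Psi^m_t(x)$, $m\ge1$, with $\Psi^m_T(0)=0$ and $\liminf_m\Psi^m_0(\mathbf 1)\ge\cS(\mathbf n,q)$, such that each $p_a:=n_a^{-1}\partial\Psi^m/\partial x_a$ lies in $[0,K]$ and is nonincreasing in $x$, and
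\begin{equation}\label{HJq}
-\partial_t\Psi^m\le\sum_an_a\,h\big(p_a;0,\lambda(1-x_a)(qx)_a,x_a\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $mn_a$ individuals of type $a$. Let each individual of type $b$ infect each other individual of type $a$ at rate $\lambda q_{ab}/(mn_b)$. Its total rate is at most $\lambda\sum_aq_{ba}\le\lambda$. Let $\Psi^m$ be the function $\Phi/m$ from Lemma \ref{sub}, restricted to vectors that are constant on each type. All the assertions follow from that lemma, except the one about the limit.

For this we use the large deviation upper bound of \cite{DEW}. It applies to a Markov process with a fixed starting point and finitely many jumps $e/m$, which occur at rates $m\beta_e(x)$ with $\beta_e$ bounded and continuous. It states that for a closed set $F$ of trajectories on a fixed time interval,
\[
\limsup_m\frac1m\log\PP(F)\le-\inf_{x\in F}\int\sup_p\Big\{p\cdot\dot x-\sum_e\beta_e(x)\big(\exp(p\cdot e)-1\big)\Big\}dt ,
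\]
where the infimum is over absolutely continuous $x$ with the given starting point. The infected proportions of the types form such a process, and the functional is the one in \eqref{Sq}. Take for $F$ the trajectories in the unit cube that are at $0$ at time $T+1$.
\end{proof}

Use Lemma \ref{blow} with one type for each vertex and $q=P$. Differentiating along a path $x$ from $\mathbf 1$ to $0$ gives $\Psi_0^m(\mathbf 1)\le J_\lambda(x)$. Since $\ell_K\le\ell$, we conclude that
\begin{equation}\label{SJ}
\cS(G)=\inf\{J_\lambda(x):x\text{ is a path from }\mathbf 1\text{ to }0\}\le Kn .
\end{equation}

\subsubsection{The endemic state}

Let $\lambda_-:=(\lambda+1/\alpha)/2$ and $\mu\in[\lambda_-,\lambda]$. Iterating the increasing map $x\mapsto\mu Px/(1+\mu Px)$ from the constant vector $1-1/(\alpha\mu)$ gives an increasing sequence. Its limit $x^\mu$ satisfies
\begin{equation}\label{endemic}
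x^\mu_j=\mu(1-x_j^\mu)(Px^\mu)_j,\qquad c\le x_j^\mu\le\lambda/(1+\lambda).
\end{equation}
At a vertex $j$ where $x^\mu_j/x^{\nu}_j$ takes its largest value $s$, equation \eqref{endemic} gives $\nu(1-x_j^\nu)\le\mu(1-sx_j^\nu)$. Hence
\begin{equation}\label{ratio}
|x^\mu_j/x_j^\nu-1|\le C|\mu-\nu|\qquad\text{for all }j\text{ and }\mu,\nu\in[\lambda_-,\lambda].
\end{equation}
In the same way, along the flow $\dot x=\lambda(1-x)Px-x$ the ratio $s=\max_jx_j/x_j^\lambda$ satisfies $\dot s\le-c(s-1)$ almost everywhere on $\{s>1\}$. So the flow from $\mathbf 1$, which has zero cost, obeys
\begin{equation}\label{flow}
x(t)\le x^\lambda+Ce^{-ct}.
\end{equation}

Call a path \emph{$\mu$-admissible} if $x\le x^\mu$ at all times and $x$ ends at $0$. Replacing a path $x$ by $x\wedge x^\lambda$ does not increase $J_\lambda$. Indeed, a coordinate below $x_j^\lambda$ gets a smaller birth rate, and a coordinate resting at $x_j^\lambda$ has zero cost. With \eqref{SJ} and \eqref{flow} this shows that
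\begin{equation}\label{Sadm}
\cS(G)=\inf\{J_\lambda(x):x\text{ is }\lambda\text{-admissible and starts at }x^\lambda\}.
\end{equation}
For $0\le x\le x^\mu$ we write $u:=x^\mu-x$ and define
\[
\cA(x):=\sum_j(Px)_ju_j^2=\sum_jx_j(Pu^2)_j .
\]

\begin{lemma}\label{act}
Every $\mu$-admissible path satisfies $\int\cA(x)\,dt\le CJ_\mu(x)$. If it starts at $x^\mu$, then also $J_\mu(x)\ge\sum_j\big(-\log(1-x_j^\mu)-x_j^\mu\big)$.
\end{lemma}

\begin{proof}
Let $p_j:=\log\frac{1-x_j}{1-x_j^\mu}\in[0,K]$, $z:=x/x^\mu$, and $h_j(p):=h(p;0,\mu(1-x_j)(Px)_j,x_j)$. By \eqref{endemic} and the symmetry of $P$,
\[
\sum_jh_j(p_j)=\mu\sum_{i,j}P_{ij}x_i^\mu x_j^\mu(1-z_j)(z_i-z_j)=\frac\mu2\sum_{i,j}P_{ij}x_i^\mu x_j^\mu(z_i-z_j)^2\ge0 .
\]
Moreover, $-\int p_j\dot x_j\,dt=\int_0^{x_j(0)}\log\frac{1-s}{1-x^\mu_j}\,ds\ge0$. Using $p_j$ in the definition of $\ell_K$ gives the second assertion. Using $p_j/2$ gives the first, because
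\[
2h_j(p_j/2)-h_j(p_j)\ge\mu(1-x_j)(Px)_j(1-e^{-p_j/2})^2\ge c(Px)_ju_j^2. \qedhere
\]
\end{proof}

\subsubsection{Proof of \eqref{upper}}

Since $\PP(\tau\le1)\ge e^{-Kn}$, we may assume that $n$ is large. Take a path as in \eqref{Sadm} with $J_\lambda(x)\le\cS(G)+1$. Consider its part between the last time when $\sum_ju_j\le1$ and the next time when $\sum_jx_j\le1$. On this part the sets $\{i:x_i\ge1/n\}$ and $\{j:u_j\ge1/n\}$ are nonempty and cover $V$. As $G$ is connected, some edge goes from the first set to the second. Hence $\cA(x)\ge n^{-3}/d\ge\alpha n^{-4}$, and by Lemma \ref{act} the part lasts at most $Cn^5$.

Precede this part by the flow from $\mathbf 1$, run for a time $C\log n$, and close the two gaps by fast segments. By \eqref{flow} we obtain a path from $\mathbf 1$ to $0$ of duration at most $Cn^5$ and cost at most $\cS(G)+C$. Now \eqref{anypath} and \eqref{restart} give \eqref{upper}. \qed

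\subsection{The lower bound part of Theorem \ref{main}}

Fix a small $\delta>0$ with $\lambda-3\delta\ge\lambda_-$, and put
\[
\lambda_0:=\lambda-3\delta,\quad\lambda_1:=\lambda-2\delta,\quad\lambda_2:=\lambda-\delta,\qquad x^\circ:=x^{\lambda_0},\quad y^\circ:=Px^\circ .
\]
From now on $u$ and $\cA$ refer to $x^\circ$. We will choose a small time step $\theta$, then a small precision $\gamma$ and a large integer $M$, and finally a large $d$. Constants $C_0$ depend only on $\alpha,\lambda$. Constants $c,C$ may also depend on $\delta$, constants $C_\theta$ also on $\theta$, and constants $C_*$ also on $\gamma$ and $M$. No constant depends on $d$, $G$ or the time horizon.

\subsubsection{Stability of the action}

The next two lemmas allow us to lower the infection rate and to discretize time. Their errors do not grow with the duration of the path.

\begin{lemma}\label{cont}
If $x$ is $\lambda_0$-admissible and starts at $x^\circ$, then $\cS(G)\le(1+C_0\delta)J_{\lambda_0}(x)$.
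\end{lemma}

\begin{proof}
Let $z:=x/x^\circ$. By homogeneity and \eqref{endemic}, $J_\mu(x^\mu z)=\sum_jx_j^\mu\int\ell_K(\dot z_j,\beta_j^\mu,z_j)\,dt$, where
\[
\beta_j^\mu:=\Big(1+\frac{x_j^\mu(1-z_j)}{1-x_j^\mu}\Big)\bar z_j^\mu,\qquad \bar z_j^\mu:=\frac{(P(x^\mu z))_j}{(Px^\mu)_j}.
\]
Write $\beta_j,\bar z_j$ for the values at $\mu=\lambda_0$, and let $e_j:=\beta_j^\lambda-\beta_j$. Applying \eqref{ratio} to the averages of $z$ and of $1-z$ gives $|\bar z_j^\lambda-\bar z_j|\le C_0\delta\,\bar z_j(1-\bar z_j)$. Hence $|e_j|\le C_0\delta\,\bar z_j(2-z_j-\bar z_j)$.

The function $F(p):=h(p;\dot z_j,\beta_j,z_j)$ has $F(0)=0$ and $F''\le-e^{-K}\beta_j$ on $[0,K]$. So $F(p)\le(1+\delta)F(p/(1+\delta))-\delta\beta_jp^2/C_0$. Add $|e_j|p$ to both sides and maximize over $p$. Since $\beta_j\ge\bar z_j$, we get
\[
\ell_K(\dot z_j,\beta^\lambda_j,z_j)\le(1+\delta)\ell_K(\dot z_j,\beta_j,z_j)+C_0\delta\,\bar z_j\big[(1-z_j)^2+(1-\bar z_j)^2\big].
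\]
Here $\bar z_j(1-z_j)^2\le C_0(Px)_ju_j^2$. The term $\bar z_j(1-\bar z_j)^2$ has the same bound if $z_j\le1/2$, and is at most $C_0x_j(Pu^2)_j$ otherwise. Thus the last terms sum to at most $C_0\delta\cA(x)$. Lemma \ref{act} and \eqref{Sadm} finish the proof.
\end{proof}

We note that for $0\le x\le x^\circ$ and any fixed $c>0$,
\begin{equation}\label{low}
\sum_{j:(Pu)_j\ge c}\big(x_j+(Px)_j\big)\le C\cA(x).
\end{equation}
Indeed, for such $j$ we have $x_j\le Cx_j(Pu^2)_j$. Also $(Px)_j\le C((Px)_ju_j^2+x_j)$, because $x_j+u_j$ is bounded below.

\begin{lemma}\label{disc}
Let $X(0),X(1),\dots$ be vectors with $0\le X(t)\le x^\circ$ that are eventually $0$. Put $\Delta(t):=X(t+1)-X(t)$. Suppose that numbers $\kappa_j(t)\ge0$ satisfy, at every time $t$,
\begin{align}
\ell_K\big(\Delta_j,\theta\lambda_1(1-X_j)(PX)_j,\theta X_j\big)&\le\kappa_j\qquad\text{whenever }X_j(t+1)<x_j^\circ,\label{ca}\\
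|\Delta_j|&\le\kappa_j+C\theta\big(X_j+(PX)_j\big).\label{cb}
\end{align}
Interpolate $X$ linearly, with steps of duration $\theta$. If $\theta$ is small, then
\[
J_{\lambda_0}(X)\le(1+C\theta)\sum_{j,t}\kappa_j(t)\qquad\text{and}\qquad\sum_t\cA(X(t))\le C_\theta\sum_{j,t}\kappa_j(t).
\]
\end{lemma}

\begin{proof}
Consider one step. If $X_j(t+1)=x_j^\circ$, the velocity of coordinate $j$ is $u_j(t)/\theta$. Its birth rate minus its death rate is at most $(1+\lambda)u_j(t)$, so its cost is zero.

Otherwise we compare $h$ along the step with $h$ at the start of the step and at rate $\lambda_1$. For $p\in[0,K]$ the first exceeds the second by at most $Cp\,(|\Delta_j|+(P|\Delta|)_j-2c(PX)_j)$, where the negative term comes from $\lambda_1-\lambda_0$. The bracket is at most $(|\Delta_j|-c(PX)_j)_++(P(|\Delta|-cX)_+)_j$. By \eqref{ca} the step therefore costs at most
\[
\sum_j\kappa_j+C\theta\sum_j\big(|\Delta_j|-c\min\{X_j,(PX)_j\}\big)_+ .
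\]
By \eqref{cb}, a term of the last sum is at most $\kappa_j$ unless the minimum is at most $C\theta$. In that case it is at most $\kappa_j+C\theta(X_j+(PX)_j)$. The sum of $X_j+(PX)_j$ over these $j$ is at most $C\cA(X)$. If the minimum is $(PX)_j$ this follows from \eqref{low}, and if it is $X_j$ then $u_j\ge c$. We obtain
\[
J_{\lambda_0}(X)\le(1+C\theta)\sum\kappa+C\theta^2\sum_t\cA(X(t)).
\]
During the first half of a step, $X$ and $u$ stay above half of their initial values. So Lemma \ref{act} gives $\theta\sum_t\cA(X(t))\le CJ_{\lambda_0}(X)$. Both assertions follow.
\end{proof}

\subsubsection{The construction of the chain and its phases}

Define a threshold $\bar y$ and a density $\rho$ by
\[
\bar y_j:=\frac{\lambda_1}{\lambda_2}\,y_j^\circ,\qquad\rho_j:=\frac{\lambda_2\bar y_j}{1+\lambda_2\bar y_j}.
\]
By \eqref{endemic}, for small $\gamma$ we have
\begin{equation}\label{gaps}
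\rho_j\ge x_j^\circ+c,\qquad \bar y_j\ge c\ge\gamma,\qquad\bar y_j+2\gamma\le y_j^\circ-c\le(P\rho)_j-c .
\end{equation}
Let $\eta(0)=\mathbf 1,\eta(1),\dots$ be the following Markov chain on $\{0,1\}^V$, and write $y(t):=P\eta(t)$. The vertices are updated independently. An infected vertex recovers with probability $\theta$, and a healthy vertex $j$ becomes infected with probability $\theta\lambda_2\min\{y_j(t),\bar y_j\}$.

\begin{lemma}\label{dom}
If $\theta$ is small, then $\PP(\tau\le\theta T/2)\le\PP(\eta(T)=0)$ for every integer $T\ge1$.
\end{lemma}

\begin{proof}
In the graphical construction of $\xi$, cut time into the intervals $[(t-1)s,ts]$, $t\ge1$, where $s:=\theta/(1+\lambda\theta)\ge\theta/2$. If in interval $t$ the vertex $j$ has no recovery mark and receives a transmission, let $\iota_j(t)$ be the source of the first one. Otherwise, and for $t=0$, let $\iota_j(t):=\emptyset$. Given $\iota_j(t)$, a recovery mark has probability at most $s/(1-\lambda s)=\theta$. With extra randomness we can therefore construct Bernoulli$(\theta)$ variables $U_j(t)$, equal to $1$ whenever there is a mark, such that all the variables $U_j(t),\iota_j(t)$ are independent. Set $\hat\eta(0):=\mathbf 1$, $\hat\eta_\emptyset:=0$ and
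\[
\hat\eta_j(t+1):=(1-U_j(t+1))\max\{\hat\eta_j(t),\hat\eta_{\iota_j(t)}(t)\}.
\]
By induction, $\hat\eta_j(t)=1$ implies that $j$ is infected throughout interval $t$. In the chain $\hat\eta$ the vertices are updated independently. The recovery probability is $\theta$, and the infection probability is at least $(1-\theta)\lambda se^{-(1+\lambda)s}(P\hat\eta)_j\ge\theta\lambda_2(P\hat\eta)_j$. So we can couple the chains with $\eta\le\hat\eta$.
\end{proof}

Write $[\,\cdot\,]$ for the projection onto $[0,1]$. We define \emph{phases} $\sigma(t)\in\{0,1\}^V$ and \emph{corrections} $w(t)\in\mathbb Z^V$. For $t<0$ let $\sigma(t):=\mathbf 1$ and $w(t):=0$. For $t\ge0$ let $w(t)$ be a maximizer, chosen by a fixed rule, of
\begin{equation}\label{score}
w\mapsto\sum_j\int_0^{\gamma(Aw)_j}\big(\eta_j(t)-[\rho_j\sigma_j(t-1)+s]\big)\,ds-\frac{\gamma^2d}2\,|w|_1 .
\end{equation}
A maximizer exists because each integral is at most $1/2$. Then put
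\begin{equation}\label{rule}
\hat y(t):=P\big[\rho\,\sigma(t-1)+\gamma Aw(t)\big],\qquad\sigma_j(t):=1\{\hat y_j(t)\ge\bar y_j+\gamma\}.
\end{equation}
By \eqref{gaps}, this rule preserves both constant phases when there are no corrections. In particular it holds for $t<0$ as well.

Changing $w_j(t)$ by $\pm1$ changes \eqref{score} by at least $\pm\gamma d(y_j-\hat y_j)-\gamma^2d$. So for $t\ge0$,
\begin{equation}\label{cal}
|y_j-\hat y_j|\le\gamma,\qquad\sigma_j=1\Rightarrow y_j\ge\bar y_j,\qquad\sigma_j=0\Rightarrow y_j\le y_j^\circ-c .
\end{equation}

\subsubsection{The construction and properties of the clusters}

Fix $T\ge1$. Let $Q$ be the law of the chain conditioned on $\eta(T)=0$, with expectation $\E_Q$. We work under $Q$ from now on. By \eqref{cal} and \eqref{score}, $\sigma(t)=0$ for $t\ge T$ and $w(t)=0$ for $t>T$.

A point $(j,t)\in V\times\mathbb Z$ is a \emph{switch} if $\sigma_j(t)\ne\sigma_j(t-1)$. It is a \emph{defect} if it is a switch, or $w_j(t)\ne0$, or $\sigma_j(t)\ne\sigma_i(t)$ for a neighbor $i$ of $j$. All defects lie in $V\times[0,T]$. Put
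\[
L:=d^2,\qquad R:=10M,\qquad\dist\big((i,s),(j,t)\big):=\max\{\dist_G(i,j),|t-s|/L\}.
\]
Join two defects if their distance is at most $R$, and call the resulting components \emph{clusters}. For a cluster $\Gamma$, let $t_\Gamma$ be its earliest time and let $w^\Gamma:=w1_\Gamma$.

\begin{lemma}\label{geom}
For each cluster $\Gamma$ there is a function $\sigma^\Gamma:V\times\mathbb Z\to\{0,1\}$ such that the following statements hold.

(i) The pair $(\sigma^\Gamma,w^\Gamma)$ has defect set $\Gamma$, and it agrees with $(\sigma,w)$ within distance $R$ of $\Gamma$. It is determined by $w^\Gamma$ and the constant value of $\sigma^\Gamma$ at negative times.

(ii) There is a cluster $\Gamma_0$ for which $\sigma^{\Gamma_0}$ is initially $1$ and finally $0$. There is a family of clusters, called islands, for which $\sigma^\Gamma$ is initially and finally $0$ and $t_\Gamma>RL$. Call $\Gamma_0$ and the islands retained, and let $D$ be the set where $\sigma^\Gamma=0$ for all retained $\Gamma$. Then $\sigma=0$ on $D$, the sets $D$ and $\{\sigma=0\}$ agree within distance $R$ of each retained cluster, and every cluster within distance $R$ of $D$ is retained.
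\end{lemma}

\begin{proof}
Let $\chi^\Gamma_j(t)$ be the parity of the number of switches $(j,s)\in\Gamma$ with $s\le t$. Then $\sigma=1+\sum_\Gamma\chi^\Gamma$ modulo $2$. For neighbors $i,j$, we have $\chi_i^\Gamma(t)\ne\chi_j^\Gamma(t)$ exactly when $\sigma_i(t)\ne\sigma_j(t)$ and $(j,t)\in\Gamma$. This follows by induction on $t$: the function $\sigma$ jumps across an even number of sides of the square $\{i,j\}\times\{t-1,t\}$, and all defects in this square lie in one cluster.

The $R$-neighborhood of $\Gamma$ is connected in the product graph $G\times\mathbb Z$ and meets no other cluster. So every other $\chi^{\Gamma'}$ is constant on it, and there $\sigma=\beta_\Gamma+\chi^\Gamma$ modulo $2$ for a constant $\beta_\Gamma$. Define $\sigma^\Gamma$ by this formula everywhere. The pair $(\sigma^\Gamma,w^\Gamma)$ obeys \eqref{rule}. Within distance $3$ of $\Gamma$ this holds because $(\sigma,w)$ does, and elsewhere because the phase is locally constant and there are no corrections. This proves (i).

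Write $\Gamma'\prec\Gamma$ if $\Gamma'\ne\Gamma$ and $\chi^\Gamma=1$ on $\Gamma'$. In this case $t_{\Gamma'}>t_\Gamma+RL$, so the relation is antisymmetric. Let $\Gamma'\ne\Gamma$, suppose that $\chi_j^{\Gamma'}(t)=1$, and consider the last point $(j,s)\in\Gamma\cup\Gamma'$ with $s\le t$. If it lies in $\Gamma$, then $\Gamma\prec\Gamma'$. If it lies in $\Gamma'$, then $\chi_j^\Gamma(t)=1$ exactly when $\Gamma'\prec\Gamma$. Two facts follow. First, $\Gamma'\prec\Gamma$ implies $\chi^{\Gamma'}\le\chi^\Gamma$, so $\prec$ is a partial order. Second, the clusters with $\chi^\Gamma=1$ at a given point form a chain.

As $G$ is connected, each $\chi^\Gamma$ is constant after time $T$. The clusters for which this constant is $1$ form a chain of odd length. Let $\Gamma_0$ be its smallest element, so that the chain is $\{\Gamma\succeq\Gamma_0\}$. Let the islands be the maximal elements of $\{\Gamma\prec\Gamma_0\}$. Counting the clusters above a given one shows that $\beta_{\Gamma_0}=1$, and that $\beta_\Gamma=0$ for an island. The minimality of $\Gamma_0$ shows that $\sigma^\Gamma$ is finally $0$ for an island.

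At a point of $D$, the clusters with $\chi^\Gamma=1$ are exactly those with $\Gamma\succeq\Gamma_0$, and so $\sigma=0$. Within distance $R$ of a retained cluster, $\sigma^{\Gamma'}=0$ for every other retained $\Gamma'$, which gives the second property of $D$. Finally, if a cluster within distance $R$ of $D$ were not retained, it would be contained in $D$. It would then lie below $\Gamma_0$ and below no island, and so it would be an island.
\end{proof}

From now on a cluster is understood to include the pair $(\sigma^\Gamma,w^\Gamma)$. Let $N_\Gamma$ be a maximal subset of $\Gamma$ with mutual distances greater than $10$, chosen by a fixed rule, and put
\[
\|\Gamma\|:=|N_\Gamma|+|w^\Gamma|_1 .
\]
At most $d^{C_*k}$ possible clusters with $\|\Gamma\|=k$ come within distance $R$ of a given point. To see this, note that a ball of radius $R+20$ has at most $d^{C_*}$ points, and that $N_\Gamma$ is connected by links of this length. A walk around a spanning tree shows that there are at most $d^{C_*k}$ choices for $N_\Gamma$. Then $w^\Gamma$ is a multiset of at most $k$ signed points taken from a set of size $kd^{C_*}$, which again leaves $d^{C_*k}$ choices. Lemma \ref{geom}(i) gives the count.

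Consequently we can choose weights $\omega(\Gamma):=d^{-C_*\|\Gamma\|}$ such that for every point $z$,
\begin{equation}\label{kraft}
\sum_{\text{possible }\Gamma:\ \dist(z,\Gamma)\le R}\omega(\Gamma)\le1/d .
\end{equation}
Below, $\sum_\Gamma$ runs over the retained clusters. We define
\[
\mathsf N:=\E_Q\sum_\Gamma\|\Gamma\|,\qquad\mathsf B:=\E_Q\sum_{(j,t)\in D}\big(\eta_j(t)+y_j(t)\big).
\]
These and all similar quantities are finite, since $Q$ has finite support.

\subsubsection{The entropy inequality}

Let $\mathcal I_t$ be the set of islands with $t_\Gamma=t+2M$. Let $\cH_t$ be the $\sigma$-field generated by $\Gamma_0$ and by $\eta(s),\mathcal I_s$ for $0\le s\le t$. Put
\[
\cK:=\sum_{t\ge0}\E_Q\log\frac{Q(\eta(t+1)\mid\cH_t)}{\PP(\eta(t+1)\mid\eta(t))},\qquad\Lambda:=\log\frac{T+1}{\PP(\eta(T)=0)} .
\]

\begin{lemma}\label{code}
We have $\cK\le\Lambda+C_*\mathsf N\log d+\mathsf B/d$.
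\end{lemma}

\begin{proof}
The clusters are functions of the trajectory. Writing $\operatorname{Ent}$ for Shannon entropy under $Q$, the chain rule gives
\[
\cK=-\log\PP(\eta(T)=0)+\operatorname{Ent}(\Gamma_0)+\sum_{t\ge0}\operatorname{Ent}\big(\mathcal I_t\mid\cH_{t-1},\eta(t)\big).
\]
We use the bound $\operatorname{Ent}(Y)\le-\E_Q\log\pi(Y)$, valid for any subprobability $\pi$. For a fixed vertex $o$, the cluster $\Gamma_0$ meets $\{o\}\times[0,T]$. So by \eqref{kraft} we may take $\pi=\omega/(T+1)$ for $\Gamma_0$.

Let $\Gamma\in\mathcal I_t$. Since $\sigma^\Gamma=0$ before $t_\Gamma$, rule \eqref{rule} forces $w^\Gamma(t_\Gamma)\ne0$. Some vertex adjacent to the support of $w^\Gamma(t_\Gamma)$ is infected at time $t_\Gamma$, as otherwise removing these corrections would increase \eqref{score}. The infection moves at most one edge per step. So there is $j$ with $\eta_j(t)=1$ and $\dist((j,t),\Gamma)\le2M+1$. By Lemma \ref{geom}, $(j,t)\in D$.

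The set $Z_t:=\{j:\eta_j(t)=1,\ (j,t)\in D\}$ is determined by $\cH_{t-1}$ and $\eta(t)$. Among the possible clusters within distance $R$ of $Z_t\times\{t\}$, let $\pi$ select a subset with probability proportional to the product of the weights. By \eqref{kraft} the normalizing constant is at most $e^{|Z_t|/d}$. Summing the resulting bounds over $t$ proves the lemma.
\end{proof}

Let $p_j(t)$ be bounded and $\cH_t$-measurable. We apply the Gibbs variational inequality at each step to the function $\sum_jp_j(t)(\eta_j(t)-\eta_j(t+1))$. The updates are independent under $\PP$, and $\log(1+s)\le s$. Therefore
\begin{equation}\label{DV}
\cK\ge\E_Q\sum_{j,t}h\Big(p_j;\ \eta_j'-\eta_j,\ \theta\lambda_2(1-\eta_j)\min\{y_j,\bar y_j\},\ \theta\eta_j\Big).
\end{equation}
Here and below a prime denotes the value at time $t+1$.

\subsubsection{The construction of the paths}

Fix a cluster $\Gamma$ that is retained with positive probability. We condition $Q$ on the event that $\Gamma$ is retained, write $\E_\Gamma$ for the expectation, and write $\sigma$ for $\sigma^\Gamma$. Define
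\[
x_j(t):=\E_\Gamma\,\eta_j(t),\qquad\tilde x:=x\wedge x^\circ,\qquad b_j(t):=\E_\Gamma\big[\min\{y_j(t),\bar y_j\}\bigm|\eta_j(t)=0\big].
\]
If $x_j=1$ we set $b_j:=\min\{(Px)_j,\bar y_j\}$. Note that $x\le C\tilde x$. Let
\[
H_\Gamma(j,t):=\max\{\dist((j,t),\Gamma),\ t_\Gamma-t\},\qquad W_\Gamma:=\{H_\Gamma\le2M,\ t\ge0\}.
\]
The function $H_\Gamma$ changes by at most one along an edge or a time step. Let $W_\Gamma^+\supset W_\Gamma$ consist of the points within distance $3M$ of $\Gamma$ with $t\ge0$, and with $t\ge t_\Gamma-2M$ if $\Gamma$ is an island. On $W_\Gamma^+$ put
\[
k_j:=\max_{|p|\le K}h\big(p;x_j'-x_j,\theta\lambda_2(1-x_j)b_j,\theta x_j\big),\qquad
\zeta_j:=x_j'-x_j-\theta\big(\lambda_2(1-x_j)b_j-x_j\big).
\]
The sets $W_\Gamma^+$ of the retained clusters are disjoint, and $\cH_t$ determines every retained $\Gamma$ for which $W^+_\Gamma$ contains a point at time $t$. So in \eqref{DV} we may use the maximizing $p$ on these sets and $p=0$ elsewhere. This gives the first of the bounds
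\begin{equation}\label{k}
\E_Q\sum_\Gamma\sum_{W_\Gamma^+}k\le\cK,\qquad\zeta_j^2\le2k_j,\qquad|x'_j-x_j|\le k_j+C\theta\big(x_j+(Px)_j\big).
\end{equation}
The other two follow by taking $p=-\zeta_j$ and $p=\pm1$.

On $W_\Gamma$ the infection rate is nearly of mean field form:
\begin{equation}\label{mf}
\lambda_2b_j\ge\lambda_1(P\tilde x)_j-C\gamma(1-\sigma_j)x_j .
\end{equation}
If $\sigma_j=1$, then $\lambda_2b_j=\lambda_1y_j^\circ$ by \eqref{cal}, and \eqref{mf} follows. If $\sigma_j=0$, then $y_j\le y_j^\circ$, so $\lambda_2\min\{y_j,\bar y_j\}\ge\lambda_1y_j$. Moreover $\Gamma$ determines $\hat y_j$, so $y_j$ lies in a fixed interval of length $2\gamma$. Hence $\E_\Gamma[y_j\mid\eta_j=0]\ge(Px)_j-2\gamma x_j$, which proves \eqref{mf}.

We measure the distance from the pure phases by
\[
m_j:=(1-\sigma_j)\big(x_j+(Px)_j\big)+\sigma_j(x_j-\rho_j)^2,\qquad\mathsf V:=\E_Q\sum_\Gamma\sum_{W_\Gamma}m .
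\]
For an integer $r\in[M,2M-2]$ and $t\ge0$, define
\[
X_j^\Gamma(t):=\begin{cases}\tilde x_j(t)&\text{if }H_\Gamma(j,t)\le r,\\ x_j^\circ\sigma_j(t)&\text{otherwise.}\end{cases}
\]
Each $X^\Gamma$ is eventually $0$, and $X^{\Gamma_0}(0)=x^\circ$. We verify \eqref{ca} and \eqref{cb} at $(j,t)$ in three cases.

\emph{Case 1: $H_\Gamma(j,t)\le r-1$.} Here $X^\Gamma=\tilde x$ at all the points involved, and we take $\kappa_j:=k_j+C\gamma m_j$. Then \eqref{cb} follows from \eqref{k}. In \eqref{ca} we have $\tilde x_j'=x'_j$. For $p\in[0,K]$ and small $\theta$, the expression maximized in $k_j$ is nondecreasing in $x_j$ when $b_j$ and $x_j'$ are held fixed. Lowering $x_j$ to $\tilde x_j$ and using \eqref{mf} gives \eqref{ca}.

\emph{Case 2: $H_\Gamma(j,t)>r+1$.} The phase is the same at $(j,t)$, at $(j,t+1)$, and at $(i,t)$ for all neighbors $i$ of $j$. At these points $X^\Gamma=x^\circ\sigma$, so $\kappa_j:=0$ works.

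\emph{Case 3: $r-1<H_\Gamma(j,t)\le r+1$.} The phase is again the same at these points, and we take $\kappa_j:=C(m_j+m_j')$. If the phase is $0$, this works because $X^\Gamma\le x$ there. If it is $1$, the left sides of \eqref{ca} and \eqref{cb} are bounded, and there is nothing to check unless $\min\{x_j,x_j'\}<x_j^\circ$. In that case $m_j+m_j'\ge c$ by \eqref{gaps}.

A point falls under Case 3 for at most two values of $r$. We can therefore fix $r$ so that
\begin{equation}\label{kappa}
\cK':=\E_Q\sum_\Gamma\sum_{j,t}\kappa_j(t)\le\cK+C(\gamma+M^{-1})\mathsf V .
\end{equation}
Lemmas \ref{cont} and \ref{disc} now give
\begin{equation}\label{paths}
\cS(G)\le(1+C_0\delta)(1+C\theta)\cK',\qquad\E_Q\sum_\Gamma\sum_t\cA(X^\Gamma(t))\le C_\theta\cK' .
\end{equation}

\subsubsection{Bounds for the error terms}

Let $\mathsf F$ be the expected number of switches in the retained clusters.

\paragraph{Bound for $\mathsf B$.}
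Let $\mathsf B_0$ be the part of $\mathsf B$ that comes from points with $H_\Gamma\le3$ for some retained $\Gamma$. At such a point and at its neighbors $X^\Gamma=\tilde x$, and $(Px)_j\le y_j^\circ-c$ by \eqref{cal}. So \eqref{low} and \eqref{paths} give $\mathsf B_0\le C_\theta\cK'$.

Let $D'$ be the set of points of $D$ at which $H_\Gamma>2$ for all retained $\Gamma$. Its section at time $t$ is $\cH_t$-measurable. If $(j,t)\in D'$, then by Lemma \ref{geom} there is no defect $(i,t)$ with $\dist_G(i,j)\le2$. Hence $\hat y_j=0$ and $y_j\le\gamma$. We apply \eqref{DV} with $p=\log(\alpha\lambda_0)>0$ on $D'$ and $0$ elsewhere, and obtain
\[
\cK\ge p\,\E_Q\sum_{D'}(\eta_j-\eta_j')+\theta(1-e^{-p})\,\E_Q\sum_{D'}\big(\lambda_2y_j-(\alpha\lambda_0+\lambda_2\gamma)\eta_j\big).
\]
A point of $D'$ that is adjacent in $G\times\mathbb Z$ to a point outside $D'$ has $H_\Gamma\le3$ for some retained $\Gamma$. The first sum telescopes in time, and its negative terms are the values $\eta_j'$ at the exits from $D'$. By \eqref{k} their expected total is at most $\cK+C\mathsf B_0$. Since all degrees are at least $\alpha d$, we also have
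\[
\alpha\,\E_Q\sum_{D'}\eta_j\le\E_Q\sum_{D'}y_j+\mathsf B_0 .
\]
For small $\gamma$ we have $\lambda_2-\lambda_0-\lambda_2\gamma/\alpha\ge\delta$. Combining these facts gives
\begin{equation}\label{B}
\mathsf B\le C_\theta(\cK+\cK').
\end{equation}

\paragraph{Bound for $\mathsf F$.}
Fix a retained $\Gamma$, and suppose that $\sigma^\Gamma_j(t)=0$ and $\sigma_j^\Gamma(t+1)=1$. By \eqref{cal},
\[
\bar y_j\le(Px')_j\le(Px)_j+\lambda\theta+(P|\zeta|)_j .
\]
For small $\theta$ this implies $1\le C((Px)_j+(P\zeta^2)_j)$. So the expected number of upward switches is at most $C(\mathsf B+\cK)$. The downward switches outnumber the upward ones by exactly $n$, and hence
\begin{equation}\label{F}
\mathsf F\le C(\mathsf B+\cK+n).
\end{equation}

\paragraph{Bound for $\mathsf V$.}
The points of phase $0$ contribute at most $\mathsf B$. Let $(j,t)\in W_\Gamma$ have phase $1$. Let $t_0$ be the largest of $0$, $t-L$ and the time of the last switch of $\sigma_j^\Gamma$ up to $t$. For $t_0\le s<t$ the point $(j,s)$ lies in $W_\Gamma^+$ and has phase $1$, so that
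\[
x_j(s+1)-\rho_j=\big(1-\theta(1+\lambda_2\bar y_j)\big)(x_j(s)-\rho_j)+\zeta_j(s).
\]
Iterating and applying the Cauchy--Schwarz inequality, we get
\[
(x_j(t)-\rho_j)^2\le2(1-\theta)^{t-t_0}+\frac2\theta\sum_{s=t_0}^{t-1}(1-\theta)^{t-1-s}\zeta_j(s)^2 .
\]
We sum over the points and clusters and take expectations. The second terms give at most $C_\theta\cK$. The first terms give at most $C_\theta\mathsf F$ when $t_0$ is a switch time, and at most $C_\theta n$ when $t_0=0$, which happens only for $\Gamma_0$. When $t_0=t-L$ they give at most $\mathsf N$ for large $d$, because $|W_\Gamma|\le d^{C_*}\|\Gamma\|$ and $L=d^2$. Thus
\begin{equation}\label{V}
\mathsf V\le\mathsf B+C_\theta(\cK+\mathsf F+n)+\mathsf N .
\end{equation}

\paragraph{Bound for $\mathsf N$.}
Removing $w^\Gamma(t)$ from $w(t)$ cannot increase \eqref{score}. It changes the integral only at vertices $j$ adjacent to the support of $w^\Gamma(t)$, and there it makes the integral zero. The upper limits of these integrals are determined by $\Gamma$. We take $\E_\Gamma$ and use $\int_0^e(x-[z+s])\,ds\le(x-z)^2/2$, valid for $x,z\in[0,1]$ and all real $e$. This gives
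\[
\gamma^2d\,|w^\Gamma|_1\le\sum_{W_\Gamma}\big(x_j(t)-\rho_j\sigma_j(t-1)\big)^2 .
\]
Each term is at most $m_j(t)$, except at a switch, where it is at most $1$. So $\E_Q\sum_\Gamma|w^\Gamma|_1\le C_*(\mathsf V+\mathsf F)/d$.

Next, give weight $1/d$ to each pair of an edge and a time at which the two ends have different phases. If $\sigma_i=1$ and $\sigma_j=0$, then $1\le C((1-\sigma_j)x_i+\sigma_i(x_i-\rho_i)^2)$. So the expected total weight in the retained clusters is at most $C\mathsf V$.

The balls of radius $5$ around the points of $N_\Gamma$ are disjoint. We claim that each contains a correction, or $cd$ switches, or weight at least $d$. Suppose that the ball around $(j,t)$ contains no correction. As $(j,t)$ is a defect, both phases occur at time $t-1$ or $t$ among $j$ and its neighbors. By \eqref{rule} and \eqref{gaps}, a vertex with either phase had at least $cd$ neighbors with that phase one step earlier. If the ball has fewer than $cd$ switches, then one such neighbor of each phase keeps its phase up to time $t+L$. These two vertices are joined by a path within distance $2$ of $j$. At each of $L$ times, some edge of this path has ends of different phases. This gives weight $L/d=d$ and proves the claim. We conclude that
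\begin{equation}\label{N}
\mathsf N\le C_*(\mathsf V+\mathsf F)/d .
\end{equation}

\subsubsection{Proof of \eqref{lower}}

Fix $\theta$ small enough for the preceding steps, and so that $C\theta\le\delta$ in \eqref{paths}. Put $\mathsf Z:=\mathsf B+\mathsf F+\mathsf V$. By \eqref{kappa} and \eqref{B}--\eqref{N},
\[
\mathsf Z\le C_\theta(\cK+n)+\big(C_\theta(\gamma+M^{-1})+C_*/d\big)\mathsf Z .
\]
We take $\gamma$ small and $M$ large, and then $d$ large. The last term is absorbed, and $\mathsf Z\le C_\theta(\cK+n)$ with a constant that does not depend on these choices. By \eqref{kappa}, \eqref{N} and Lemma \ref{code}, the choices can be made so that
\[
\cK'\le\cK+\delta(\cK+n),\qquad\cK\le\Lambda+\delta(\cK+n).
\]
Now \eqref{paths} gives $\cS(G)\le(1+C_0\delta)(\Lambda+C_0\delta n)$. Since $\cS(G)\le Kn$, it follows that $\Lambda\ge\cS(G)-C_0\delta n$. Writing $Y:=\exp(\cS(G)-C_0\delta n)$ and using Lemma \ref{dom}, we have shown that
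\[
\PP(\tau\le\theta T/2)\le(T+1)/Y\qquad\text{for all integers }T\ge1 .
\]
If $Y\ge8$, the choice $T=\lfloor Y/4\rfloor$ gives $\E\tau\ge\theta Y/32$. If $Y<8$, the same bound holds because $\E\tau\ge1$. As $n\ge\alpha d$, the factor $\theta/32$ exceeds $e^{-\delta n}$ for large $d$. Taking $\delta$ small in terms of $\varepsilon$ proves \eqref{lower}. \qed

\section{Proofs of applications}\label{apps}

In both theorems it is enough to compute $\cS(G)$. The statements about $\E\tau$ then follow from Theorem \ref{main}, since $n\ge\alpha d$.

\subsection{Proof of Theorem \ref{regular}}

Here $\alpha=1$ and $x_j^\lambda=1-1/\lambda$ for all $j$. Lemma \ref{act} and \eqref{Sadm} give $\cS(G)\ge n(\log\lambda+\lambda^{-1}-1)$.

For the reverse inequality, let all coordinates be equal to one function $z(t)$, and fix a small $s>0$. Move quickly from $1-1/\lambda$ to $1-1/\lambda-s$, then follow $\dot z=z-\lambda z(1-z)$ down to $s$, and then move quickly to $0$. On the middle part the maximum in $\ell_K$ is attained at $p=\log(\lambda(1-z))$ and equals $-p\dot z$. By \eqref{Sadm},
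\[
\frac{\cS(G)}n\le2Ks+\int_0^{1-1/\lambda}\log(\lambda(1-z))\,dz=2Ks+\log\lambda+\frac1\lambda-1 .
\]
Letting $s\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{types}}

Counting the edges between $V_a$ and $V_b$ shows that $(\mathbf n,q)$ is a type system. Paths that are constant on each $V_a$ give $\cS(G)\le\cS(\mathbf n,q)$. For the converse we sort the coordinates, as in the Lov\'asz extension of a submodular function \cite{Lov}.

Let $x$ be a path on $G$ from $\mathbf 1$ to $0$, of duration $T$. For $s\in(0,1]$ let $X_a(t,s)$ be the $\lceil sn_a\rceil$-th smallest of the numbers $x_j(t)$, $j\in V_a$. For each $s$, the function $X(\cdot,s)$ is a path from $\mathbf 1$ to $0$. At time $t$, with ties broken by a fixed rule, each $j\in V_a$ corresponds to an interval $I_j$ of values of $s$, of length $1/n_a$. Two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. So for almost every $t$ we have $\partial_tX_a=\dot x_j$ on $I_j$.

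Take $\Psi^m$ from Lemma \ref{blow} and evaluate $p_a$ at $(t,X(t,s))$. We differentiate $\Psi^m$ along $X(\cdot,s)$, use \eqref{HJq} and integrate over $s$. This gives
\begin{equation}\label{sorted}
\Psi_0^m(\mathbf 1)\le\int_0^T\sum_an_a\int_0^1h\big(p_a;\partial_tX_a,\lambda(1-X_a)(qX)_a,X_a\big)\,ds\,dt .
\end{equation}
Fix $t$. The function $g_a:=(1-X_a)(1-e^{-p_a})$ is nonincreasing in $s$, and each $X_b$ is nondecreasing in $s$. If $q_{ab}>0$, choose an ordered edge $(j,i)$ from $V_a$ to $V_b$ uniformly, and then choose $s\in I_j$ and $s'\in I_i$ uniformly. Both $s$ and $s'$ are uniform on $(0,1]$. By the rearrangement inequality, $\int_0^1g_aX_b\,ds\le\E\,g_a(s)X_b(s')$. In other words,
\[
n_aq_{ab}\int_0^1g_aX_b\,ds\le\sum_{j\in V_a}\sum_{i\in V_b}P_{ji}\,x_i\;n_a\int_{I_j}g_a\,ds .
\]
So the right side of \eqref{sorted} does not decrease if we replace $(qX)_a$ by $(Px)_j$ on each $I_j$. After this replacement the integrand on $I_j$ is at most $\ell_K(\dot x_j,\lambda(1-x_j)(Px)_j,x_j)$. Hence $\Psi_0^m(\mathbf 1)\le J_\lambda(x)$. Letting $m\to\infty$ and using \eqref{SJ}, we obtain $\cS(\mathbf n,q)\le\cS(G)$. \qed

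\end{document}
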